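# Stable truncated Bloch waves in every gap of an optical lattice of any depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonlinear lattice can support stable gap solitons and truncated nonlinear Bloch waves in every finite gap of a one-dimensional cosine lattice, however shallow. The nonlinear lattice is explicit and may be commensurate or incommensurate with the linear one, and the number of peaks is unlimited. The result follows from a stability criterion valid for any periodic potential. Apart from borderline resonances, a wave is spectrally stable exactly when its peaks alternate in sign and no surface state at its two edges resonates with the spectrum. A surface state in resonance with a band causes an oscillatory instability, and we determine the order of its growth rate.

*Introduction.*—A nonlinear medium with a periodic potential can localize waves whose chemical potential lies in a spectral gap. Besides single gap solitons there are broad states, called truncated nonlinear Bloch waves (TBWs), which follow a periodic nonlinear wave over many cells and then decay [1,2]. A periodic modulation of the Kerr coefficient, or nonlinear lattice, gives further control over these states [3–5].

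Shi and Zeng [6] found numerically that the focusing segments of a sign-changing nonlinear lattice can hold stable TBWs. Their computations cover the first gap of a deep cosine lattice at one depth. In one dimension they exhibit waves with six and fourteen peaks, and find stability only when the two lattice periods are equal or nearly equal.

Stability in a finite gap is hard to decide. The bands below the chemical potential carry perturbations of negative energy, which can resonate with those of positive energy. In shallow lattices the two continua overlap. The resulting oscillatory instabilities [7] can be very difficult to detect numerically [8]. Rigorous results on multi-peak states cover weakly coupled discrete lattices, where alternating signs are stable [9], and well-separated pulses in continuous periodic media [10,11]. The stability theorem of Ref. [11] for the Gross–Pitaevskii equation concerns the semi-infinite gap. We know of no earlier proof of stability for TBWs of the continuous equation when the continua overlap.

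In this article we prove stabilization by a nonlinear lattice with no restriction on the depth, the gap or the number of peaks. One cell of our lattice is modelled on the profile $a+\sinh^2x$, whose exact sech soliton was found by Borovkova *et al.* [12]. Separating bumps by a strongly defocusing nonlinearity is a known device in existence theory [13]. Here we show that the defocusing barriers at the two edges of a TBW act on perturbations as Dirichlet walls. Oscillatory stability is then decided by the linear lattice on two half-lines.

*The model and its stability analysis.*—We study

$$i\psi_t=-\psi_{xx}+V(x)\psi+G(x)|\psi|^2\psi, \tag{1}$$

where $V$ is real, continuous and 1-periodic. After rescaling, the linear lattice of Ref. [6] is $V=V_0\cos2\pi x$.

The nonlinear lattice has period $M$ and sharpness $\kappa$. Put $x_j=x_0+jM$, $c_j=x_j-M/2$ and $S_j=\operatorname{sech}\kappa(x-c_j)$, and define

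$$\Phi=\sum_{j\in\mathbb Z}S_j,\qquad G=\Phi''/\Phi^3. \tag{2}$$

Near $c_j$ one has $G\approx\kappa^2[\sinh^2\kappa(x-c_j)-1]$. The cell $(x_{j-1},x_j)$ is thus focusing at its centre and strongly defocusing at the *barriers* $x_{j-1}$ and $x_j$.

Real stationary states $\psi=e^{-i\mu t}u$ obey

$$-u''+Qu+Gu^3=0,\qquad Q=V-\mu. \tag{3}$$

Let $H=-\partial_x^2+V$ and $W=Gu^2$. A perturbation $e^{-i\mu t}(ae^{-i\omega t}+\bar be^{i\bar\omega t})$ satisfies

$$(H-\mu-\omega)a=-W(2a+b),\qquad (H-\mu+\omega)b=-W(a+2b). \tag{4}$$

In terms of $p=a+b$ and $q=a-b$,

$$L_+p=\omega q,\quad L_-q=\omega p,\qquad L_-=H-\mu+W,\quad L_+=H-\mu+3W. \tag{5}$$

The growth rate is $\operatorname{Im}\omega$. We call $u$ *stable* if the spectrum of (4) in $L^2(\mathbb R)$ is real. Since $W$ decays, any nonreal spectrum consists of eigenvalues.

Let $\sigma$ be the spectrum of $H$, with bottom $E_0$ and gaps $(E_j^-,E_j^+)$. For $E\notin\sigma$, let $f_\pm$ be the Floquet solutions of $Hf=Ef$ that decay at $\pm\infty$. The Weyl functions are $m_\pm(E;x)=\pm f_\pm'(x)/f_\pm(x)$. We use these standard facts (see, e.g., Ref. [14]):

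- The Dirichlet problem on $[x,x+1]$ has one eigenvalue $\nu_j(x)$ in each $[E_j^-,E_j^+]$, and no others.
- The function $m_\pm(\cdot\,;x)$ can be unbounded only near the points $\nu_j(x)$ of nonempty gaps. Its poles inside gaps are the Dirichlet eigenvalues of the corresponding half-line, known as Tamm *surface states*.
- At interior points of $\sigma$, $m_\pm$ continues analytically from either half-plane. Its imaginary part there is nonzero and has the sign of that half-plane.

For a wave occupying $[x_0,x_n]$, let $D$ be the set of real energies near which $m_-(\cdot\,;x_0)$ or $m_+(\cdot\,;x_n)$ is unbounded. We call the triple $(\mu,\ x_0 \bmod 1,\ x_n \bmod 1)$ *nonresonant* if

$$2\mu-\nu\notin\sigma\cup D\qquad\text{for every }\nu\in D. \tag{6}$$

This condition involves only the linear lattice. It allows $\sigma$ and $2\mu-\sigma$ to overlap.

*Gap solitons and TBWs under a linear lattice of any depth.*—Our main result is the following.

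**Theorem.** Let $\mathcal K$ be a compact set of triples for which $\mu$ lies in a finite gap and $\mu\notin D$. There is $\kappa_0=\kappa_0(V,\mathcal K)$ such that the following holds for all $\kappa\ge\kappa_0$, $M\ge(\ln\kappa)^2$ and $n\ge1$ whose triple lies in $\mathcal K$, and for all signs $s_1,\dots,s_n$.

(a) Equation (3) has an exponentially localized $n$-peak solution $u$. In cell $j=1,\dots,n$, at distance at least $C/\kappa$ from the barriers, $|u-s_j\Phi|\le\Phi/10$. Outside $[x_0,x_n]$, $|u|\le Ce^{-\kappa M/2}$.

(b) If $s_j=s_{j+1}$ for exactly $k$ indices, then (4) has $k$ pairs of nonzero imaginary eigenvalues near $0$, counted with geometric multiplicity.

(c) If all triples in $\mathcal K$ are nonresonant, there are no other nonreal eigenvalues. Hence $u$ is stable if and only if its signs alternate.

(d) Let $\mathcal K$ be a single triple with a surface state $\nu$ such that $2\mu-\nu$ is interior to $\sigma$. Then $u$ is unstable for every choice of signs. There is an eigenvalue with $\operatorname{Re}\omega\to\nu-\mu$ as $\kappa\to\infty$ and $c\kappa^{-2}\le\operatorname{Im}\omega\le C\kappa^{-2}$.

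Here and below, the positive constants $c,C$ do not depend on $\kappa$, $M$, $n$ or the signs. For the cosine lattice, condition (6) can always be met.

**Corollary 1.** Let $V=V_0\cos2\pi x$ with any $V_0>0$, and let $\mu$ range over any compact subset of the finite gaps. There are an integer $l$ and a number $\kappa_0$ such that, for $\kappa\ge\kappa_0$ and $M\ge(\ln\kappa)^2$, stable waves exist at all these $\mu$ in each of the following cases.

1. For any given $n$, take $x_0=1/(2l)$ and $M\equiv-1/(nl)\pmod 1$. There is a stable $n$-peak wave.
2. The single commensurate lattice with $x_0=1/(2l)$ and $M\equiv-1/l\pmod 1$ supports stable waves with $1,\ l+1,\ 2l+1,\dots$ peaks.
3. Every lattice with irrational $M$ supports stable TBWs with arbitrarily many peaks.

*Proof.* All gaps of the Mathieu operator are open, and the Floquet solution at $E_j^-$ is the odd function $\mathrm{se}_j$ [15]. As $E$ rises from $E_j^-$, its zero at the origin continues to a zero $z(E)$ of $f_+$. The Wronskian identity gives

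$$z'(E)=f_+'(z)^{-2}\int_z^\infty f_+^2\,dx>0,$$

so this zero moves to the right.

For small $\theta>0$, the eigenvalue $\nu_j(-\theta)$ lies slightly above $E_j^-$. At that energy the only zero of $f_+$ near the origin is positive. Hence $m_+(\cdot\,;-\theta)$ is bounded near $[E_j^-,E_j^+]$. By reflection, so is $m_-(\cdot\,;\theta)$.

Choose $l$ so that this holds for $0<\theta\le1/l$ in the finitely many gaps with $E_j^-\le2\max\mu-E_0$. Suppose that $x_0$ and $-x_n$ lie in $[1/(4l),1/l]$ modulo 1. Then $D\subset(2\mu-E_0,\infty)$, which implies (6). These triples form a compact set, so part (c) applies.

In cases 1 and 2, $x_n\equiv-1/(2l)$. In case 3 the barriers visit every interval modulo 1 infinitely often, so suitable edges can be chosen arbitrarily far apart. ∎

**Corollary 2.** Let $V$ be arbitrary, and let $\mu$ lie in its first gap with $2\mu-E_0<E_2^-$. This inequality holds throughout the first gap if $\max|V|<\pi^2/2$. For a suitable $x_0$, all large $\kappa$ and every integer $M\ge(\ln\kappa)^2$, the alternating wave is stable for every $n$.

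*Proof.* Choose $\nu\ne\mu$ such that $\nu$ and $2\mu-\nu$ lie in the first gap. The Floquet multiplier at $\nu$ is negative, so $f_+$ has a zero, which we take as $x_0$. Then $D\subset\{\nu\}\cup[E_2^-,\infty)$, and (6) follows. The sufficient condition on $V$ holds because $E_0$, $E_1^+$ and $E_2^-$ lie within $\max|V|$ of $0$, $\pi^2$ and $4\pi^2$. ∎

The next four sections prove parts (a)–(d) in turn.

*Construction of the TBWs.*—Put $\varepsilon=1/\kappa$. Let $\eta$ denote any bound that decays faster than every power of $\varepsilon$. Examples are $e^{-c\sqrt\kappa}$ and $e^{-cM}$.

Write $G=\kappa^2P/\Phi^2$, where $P=1-2\Phi^{-1}\sum_jS_j^3$, and let $\Phi_0=\Phi(x_j)\asymp e^{-\kappa M/2}$. The following properties are read off from (2):

- In cell $j$, $S_j\le\Phi\le CS_j$ and $P=1-2S_j^2+O(\eta)$.
- At distance $d$ from the nearest barrier, $\Phi_0/\Phi\le Ce^{-\kappa d}$.
- For $d\le2\sqrt\varepsilon$, $P=1+O(\eta)$ and $\Phi=(1+O(\eta))\Phi_0\cosh\kappa d$.

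We also need the Pöschl–Teller operators $A_i=-\partial_y^2+i(1-2\operatorname{sech}^2y)$ with $i=1,3$. The spectrum of $A_1$ is $\{0\}\cup[1,\infty)$, with ground state $\operatorname{sech}y$. That of $A_3$ is $\{-1,2\}\cup[3,\infty)$, with ground state $\operatorname{sech}^2y$. The squared cosine of the angle between these ground states is $3\pi^2/32$. Since $2-3(1-3\pi^2/32)>1$,

$$A_1\ge1\quad\text{and}\quad A_3\ge1\qquad\text{on }\{\operatorname{sech}y\}^\perp. \tag{7}$$

Fix a small absolute constant $\delta$, then a large $R$, and then take $\kappa$ large. Put

$$x_-=x_0-\sqrt\varepsilon,\quad x_+=x_n+\sqrt\varepsilon,\quad J=[x_-,x_+],\quad J_0=[x_0,x_n].$$

The two half-lines outside $J$ are the *tails*. On them, $t$ denotes the distance to $J$ and $\|\cdot\|_e$ the $L^2$ norm. We write $|f|_\partial$ for the norm of $(f(x_-),f(x_+))$, and $\partial f=(-f'(x_-),f'(x_+))$.

We cover $J$ by the overlapping intervals

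$$I_j=[x_{j-1}+R\varepsilon,\ x_j-R\varepsilon],\qquad B_j=[x_j-2R\varepsilon,\ x_j+2R\varepsilon],$$

where $B_0$ and $B_n$ are extended outward to $x_-$ and $x_+$. We solve (3) on each piece and then glue, as in the Schwarz alternating method.

**Step 1: tails.** If $E$ stays in a compact set disjoint from $\sigma\cup D$, the Dirichlet Green function of $H-E$ on a tail is $O(e^{-\gamma|x-x'|})$ for some $\gamma>0$. In particular,

$$\|f\|_e+|\partial f|\le C\big(|f|_\partial+\|(H-E)f\|_e\big). \tag{8}$$

Take $E=\mu$. Let $\mathcal G$ be the Green operator, and let $f_0$ be the decaying solution with boundary value 1. For $|\alpha|\le2\Phi_0$ we seek $u=\alpha f$, where $f=f_0-\alpha^2\mathcal G(Gf^3)$. If $|f|\le Ce^{-\gamma t/2}$, then

$$|G\alpha^2f^2|\le C\kappa^2(\Phi_0/\Phi)^2e^{-\gamma t}\le\eta e^{-\gamma t/2}. \tag{9}$$

Indeed, $\Phi_0/\Phi\le Ce^{-\sqrt\kappa}$ for $t\le M/4$, and $e^{-\gamma t/2}\le\eta$ for $t\ge M/4$. The equation is therefore a contraction in the norm $\sup e^{\gamma t/2}|f|$. The resulting tail has value $\alpha$ and outward derivative $r_\pm(\alpha)\alpha$ at $x_\pm$. The functions $r_\pm$ are continuous and bounded by a constant $C_1$.

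**Step 2: barriers.** In cell $i$ write $u=s_i\Phi(1+v)$. At the endpoints of $B_j$ inside $J_0$, prescribe values with $|v|\le\delta$. At $x_\pm$ prescribe $\partial u=r_\pm u$, with numbers $|r_\pm|\le C_1$.

The interval $B_j$ has length at most $2\sqrt\varepsilon$. The quadratic part of the energy is therefore coercive on functions that vanish at some point of $B_j$. Also $G>0$ there. So the problem is strictly convex, has a unique solution depending continuously on the data, and obeys the comparison principle.

The function $(1+\delta)\Phi$ is a supersolution, because $Q+\kappa^2P[(1+\delta)^2-1]>0$ and $\partial\Phi/\Phi\sim\kappa$ at $x_\pm$. Thus $|u|\le(1+\delta)\Phi$.

On a half of $B_j$ that lies in an occupied cell $i$, take $Z=(1-\delta)\Phi-3\Phi_0$. Then

$$-Z''+QZ+GZ^3\le\kappa^2P\Phi\,[(1-\delta)^3-(1-\delta)]+C\Phi<0,$$

and $Z\le s_iu$ at both ends of this half. Hence $s_iu\ge Z$. If $4\operatorname{sech}R\le\delta$, we obtain $|v|\le2\delta$ at the endpoints of the intervals $I_i$.

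On $[x_n,x_+]$, compare $\pm u$ with the solution of $-z''+Qz=0$ that has $z(x_n)=(1+\delta)\Phi_0$ and satisfies the same Robin condition. Since $z=z(x_n)(1+O(\sqrt\varepsilon))$, we get $|u|\le2\Phi_0$. The same bound holds on $[x_-,x_0]$.

**Step 3: cells.** On $I_j$, put $y=\kappa(x-c_j)$. Equation (3) becomes

$$A_3(\Phi v)=-\Phi\,[P(3v^2+v^3)+\varepsilon^2Q(1+v)+O(\eta)v].$$

Since $A_3$ is invertible on $\mathbb R$, its Dirichlet Green function on long symmetric intervals is uniformly $O(e^{-\sqrt3|y-y'|})$. Moreover $\Phi(y')/\Phi(y)\le Ce^{|y-y'|}$, and $\sqrt3-1>1/2$.

For boundary data with $|v|\le2\delta$, contraction in the supremum norm gives a solution that depends continuously on the data and satisfies

$$|v|\le C_0(\delta e^{-d/2}+\delta^2)+C\varepsilon^2.$$

Here $d$ is the $y$-distance to the ends of $I_j$, and $C_0$ is absolute. By the choice of $\delta$, $R$ and $\kappa$, we have $|v|\le\delta$ at $d=R$, that is, at the endpoints of the intervals $B_i$.

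**Step 4: gluing.** Start from the data of Step 2, apply Steps 2 and 3, and replace the numbers $r_\pm$ by $r_\pm(u(x_\pm))$. This maps a closed box of data continuously into itself, so it has a fixed point by Brouwer's theorem.

At the fixed point, the two solutions on each overlap $I_i\cap B_j$ have equal boundary values. They coincide by convexity. The tails match in value and derivative. This proves (a). ∎

For integer $M$, the same construction on a circle of two cells gives a $2M$-periodic nonlinear Bloch wave with alternating peaks and the same estimates. The alternating solutions in (a) are truncations of it in this sense.

We record what the stability analysis needs. Call $\{|x-c_j|\le M/4\}$ the $j$th *core*. Then

$$\begin{aligned}
&u=s_jS_j(1+O(\delta)),\quad W=\kappa^2(1-2S_j^2+O(\delta))&&\text{in core }j,\\
&0\le W\le C\kappa^2e^{-2\kappa\operatorname{dist}(x,J_0)}&&\text{in the rest of }J,\\
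&W\ge\kappa^2/2&&\text{in }I_j\text{ outside the core}.
\end{aligned}\tag{10}$$

The constants in $O(\delta)$ are absolute. On the tails, $W$ obeys (9).

Finally, $L_-u=0$ and $W\ge0$ on each $B_j$. By coercivity, $u$ has at most one zero in each inner $B_j$ and none in $B_0$ or $B_n$. Hence $u$ has exactly $n-1-k$ zeros in $J$.

*Low frequencies and the signs of the peaks.*—Define

$$N(f)^2=\|f'\|_J^2+\kappa^2\|f\|_{J_0}^2,\qquad \ell_\pm[f]=\int_J\big(|f'|^2+(Q+(2\pm1)W)|f|^2\big)dx.$$

Since $\sup_{J_0}|f|^2\le C\varepsilon N(f)^2$ and the two outer layers have length $\sqrt\varepsilon$,

$$|f|_\partial^2\le C\sqrt\varepsilon\,N(f)^2,\qquad\|f\|_J^2\le C\varepsilon N(f)^2. \tag{11}$$

Take a smooth partition $\tilde\chi^2+\sum_{j=1}^n\chi_j^2=1$ with uniformly bounded derivatives. Here $\chi_j$ is supported in core $j$ and equals 1 for $|x-c_j|\le M/8$. Let $\Pi$ be the orthogonal projector onto the span of the functions $\chi_ju$.

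These functions have disjoint supports, and $u$ and $u'$ are exponentially small where $\chi_j'\neq0$. We also have $L_+=L_-+2W$ and $\int(1-2\operatorname{sech}^2y)\operatorname{sech}^2y\,dy=-2/3$. Therefore

$$\|L_-\Pi\|\le\eta,\qquad\|L_+\Pi\|\le C\kappa^2,\qquad\Pi L_+\Pi\le-\tfrac12\kappa^2\Pi. \tag{12}$$

**Lemma 1.** If $f\in H^1(J)$ and $\Pi f=0$, then $\ell_\pm[f]\ge cN(f)^2$.

*Proof.* Split the form with the partition. The localization error and the term with $Q$ are $O(\|f\|_J^2)$, which is negligible by (11).

Each $\chi_jf$ is orthogonal to $u$, so its normalized overlap with $S_j$ is $O(\delta)$. By (7) and (10), it contributes at least $\frac12\kappa^2\|\chi_jf\|^2$. Since $W\ge-C\kappa^2$, it also contributes at least $cN(\chi_jf)^2$.

On the support of $\tilde\chi f$ we have $W\ge0$. Within $J_0$, $W\ge\kappa^2/2$ on this support except on separated intervals of length at most $2R\varepsilon$. Poincaré's inequality on slightly larger intervals gives a contribution of at least $cN(\tilde\chi f)^2$. Summing proves the lemma. ∎

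Let $L_\pm^\perp$ be the compression of $L_\pm$ to $\ker\Pi\subset L^2(\mathbb R)$, and suppose $L_\pm^\perp f=F$. Integrate by parts on $J$. Use Lemma 1, (11) and (8), which remains valid after adding the small tail potential (9). This gives

$$cN(f)^2\le\operatorname{Re}\langle F,f\rangle_J+C\varepsilon^{1/4}N(f)\|F\|_e.$$

Hence $\|f\|\le C\|F\|$, and the self-adjoint operators $L_\pm^\perp$ have uniformly bounded inverses. If $F$ is supported in $J_0$, then $cN(f)^2\le\langle F,f\rangle\le\varepsilon\|F\|N(f)$. In that case

$$0\le\langle F,f\rangle\le C\varepsilon^2\|F\|^2,\qquad\|f\|\le C\varepsilon^{5/4}\|F\|. \tag{13}$$

Let $\mathcal R=(L_+^\perp)^{-1}(1-\Pi)$. By (12) and (13), the Schur complement $\Gamma=\Pi(L_+-L_+\mathcal RL_+)\Pi$ lies between $-C\kappa^2$ and $-\kappa^2/2$ on the range of $\Pi$. The operator $Y=(1-\mathcal RL_+)\Pi$ has norm at most $C\kappa^{3/4}$. The block inversion formula $L_+^{-1}=\mathcal R+Y\Gamma^{-1}Y^*$ now yields

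$$\|L_+^{-1}\|\le C,\qquad\|L_+^{-1}\Pi\|\le C\varepsilon^{5/4},\qquad\Pi L_+^{-1}\Pi\le-c\varepsilon^2\Pi. \tag{14}$$

By (12), $L_-$ differs from $L_-^\perp\oplus0$ by $O(\eta)$. Its spectrum in a fixed interval $(-c,c)$ therefore consists of $n$ eigenvalues of size $O(\eta)$. They are simple, as always in one dimension. Their spectral projector $\Pi_0$ satisfies $\|\Pi_0-\Pi\|\le\eta$, so (14) also holds with $\Pi_0$.

We claim that exactly $k$ of these eigenvalues are positive. For real $|E|<c$, let $\rho_\pm(E)$ be the outward logarithmic derivatives at $x_\pm$ of the decaying solutions of $L_-f=Ef$. They are bounded and increase with $E$. The Sturm–Liouville form

$$\ell_-[f]-E\|f\|_J^2-\sum_\pm\rho_\pm(E)|f(x_\pm)|^2$$

has eigenvalues $\tau_1(E)<\tau_2(E)<\cdots$, each strictly decreasing in $E$. Lemma 1 and (11) give $\tau_{n+1}>0$.

A number $E$ is an eigenvalue of $L_-$ exactly when some $\tau_i(E)$ vanishes. So the $n$ small eigenvalues are the zeros of $\tau_1,\dots,\tau_n$, in increasing order. Since $u$ has $n-1-k$ zeros in $J$, Sturm's theorem gives $\tau_{n-k}(0)=0$. This proves the claim.

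For $\omega\ne0$, problem (5) is equivalent to $(L_--zL_+^{-1})q=0$ with $z=\omega^2$. Fix a small $\omega_0>0$. For $|z|\le2\omega_0^2$, the compression of this operator to $\ker\Pi_0$ has a uniformly bounded inverse. Eliminating that component leaves the $n\times n$ matrix

$$T(z)=\Pi_0L_-\Pi_0-z\,\Pi_0L_+^{-1}\Pi_0-X(z).$$

Here $X$ is analytic, is Hermitian for real $z$, and satisfies $\|X\|\le C\|L_+^{-1}\Pi_0\|^2\le C\varepsilon^{5/2}$. By Cauchy's estimate and (14),

$$\operatorname{Re}T'(z)\ge c\varepsilon^2\qquad(|z|\le\omega_0^2).$$

Integrating in the imaginary direction shows that $\operatorname{Im}T(z)$ is definite for nonreal $z$. So $T(z)$ is invertible there.

On $[-\omega_0^2,0]$, the matrix $T$ increases strictly. It starts negative definite, because $T(0)=O(\eta)$, and ends with $k$ positive eigenvalues. Exactly $k$ eigenvalues of $T$ therefore cross zero at negative $z$. This proves (b), and shows that no other nonreal eigenvalue has $|\omega|\le\omega_0$. ∎

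*Finite frequencies under nonresonant edges.*—Let $\Psi=(a,b)$ solve (4) on $J$, and put $\mathcal N^2=N(p)^2+N((1-\Pi)q)^2$. Integration by parts gives

$$\tfrac12(\ell_+[p]+\ell_-[q])=\omega(\|a\|_J^2-\|b\|_J^2)+\sum_{x_\pm}(\bar a\,\partial a+\bar b\,\partial b). \tag{15}$$

The next lemma says that the wave acts as a Dirichlet wall.

**Lemma 2.** For $|\omega|\ge\omega_0$, one has $\ell_+[p]+\ell_-[q]\ge c\mathcal N^2$. If in addition $\omega$ stays in a bounded set, then for large $\kappa$

$$\mathcal N\le C\varepsilon^{1/4}|\partial\Psi|,\quad|\Psi|_\partial\le C\sqrt\varepsilon\,|\partial\Psi|,\quad\big|\|a\|_J^2-\|b\|_J^2\big|\le C\varepsilon^{3/2}|\partial\Psi|^2. \tag{16}$$

*Proof.* Apply $\Pi$ to (5) and use (12). We obtain $\|\Pi q\|\le C\kappa^2\|p\|_{J_0}\le C\kappa\mathcal N$, and then $\|\Pi p\|\le\eta\|q\|_J\le\eta\mathcal N$.

Removing $\Pi p$ and $\Pi q$ therefore changes each of $\ell_+[p]$, $\ell_-[q]$ and $\langle p,q\rangle_J$ by $O(\eta\mathcal N^2)$. Lemma 1 gives the first assertion. By (11),

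$$\|a\|_J^2-\|b\|_J^2=\operatorname{Re}\langle p,q\rangle_J=O(\varepsilon\mathcal N^2).$$

For bounded $\omega$, (15) now gives $\mathcal N^2\le C|\Psi|_\partial|\partial\Psi|$. Together with $|\Psi|_\partial\le C\varepsilon^{1/4}\mathcal N$, this yields (16). ∎

**Lemma 3.** Let $\omega$ be nonreal and stay in a bounded set. On a tail, let $f$ and $g$ be the decaying Floquet solutions at energies $\mu+\omega$ and $\mu-\omega$, with Cauchy data of unit length at $t=0$. Every $L^2$ solution of (4) on that tail has the form

$$(a,b)=(\alpha f,\beta g)+O(\eta)(|\alpha|+|\beta|). \tag{17}$$

The estimate is uniform on the tail and also holds for the derivatives at $t=0$.

*Proof.* Let $\varrho$ be the Floquet multiplier of $f$, so $|\varrho|<1$. Choose a second solution $\tilde f$ with unit Cauchy data and unit Wronskian. The triangular form of the monodromy matrix gives

$$|f|\le C|\varrho|^t,\qquad|\tilde f|\le C(1+t)|\varrho|^{-t}.$$

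The Green kernel $f(\max(t,t'))\tilde f(\min(t,t'))$ is thus bounded by $C(1+t')$. This bound is uniform up to the bands and their edges. The same holds for $g$.

By variation of constants and (9), $a-\alpha f$ and $b-\beta g$ are $O(\eta\sup|\Psi|)$, and so are their derivatives at $t=0$. Absorbing this error gives $\sup|\Psi|\le C(|\alpha|+|\beta|)$. ∎

*Proof of (c).* Let $\omega$ be a nonreal eigenvalue with $|\omega|\ge\omega_0$. The whole-line version of (15) gives

$$\|a\|=\|b\|,\qquad\langle L_+p,p\rangle+\langle L_-q,q\rangle=0. \tag{18}$$

We first bound $\omega$. Normalize $\|p\|_e^2+\|q\|_e^2=1$. By Lemma 2, the contribution of $J$ to the second identity in (18) is nonnegative. So $p$ and $q$ are bounded in $H^1$ on the tails, and hence also pointwise.

Let $\chi=\min(1,t/t_0)$ on the tails and $\chi=0$ on $J$. For a small fixed $t_0$, we have $\int\chi(|p|^2+|q|^2)\,dx\ge1/2$. Testing the two equations (5) with $\chi\bar q$ and $\chi\bar p$ gives $|\omega|\le C$.

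Suppose now that such eigenvalues exist along a sequence $\kappa\to\infty$, with any admissible $M$, $n$ and signs. After passing to a subsequence, the triples converge in $\mathcal K$ and $\omega\to\omega_*$. Below, $\mu$ and $D$ refer to the limiting triple.

Renormalize so that $|\partial\Psi|=1$. This is possible because, by (16), $\partial\Psi=0$ would force $\Psi=0$. Then $|\Psi|_\partial\to0$. Using the symmetry $(a,b,\omega)\mapsto(b,a,-\omega)$, we may assume $|a'|\ge c$ at one fixed end.

At that end, (17) gives $|\alpha|\ge c$, while the boundary value of $f$ tends to zero. The Weyl function therefore diverges. Since $x_\pm$ approach the limiting edges modulo 1, it follows that $\mu+\omega_*\in D$.

By (6), $\mu-\omega_*\notin\sigma\cup D$. We may thus apply (8) to the equation for $b$ on both tails, which gives $\|b\|_e\to0$. On the other hand, $\|a\|_e\ge c$ by (17), and $\|a\|_J^2-\|b\|_J^2\to0$ by (16). This contradicts $\|a\|=\|b\|$. ∎

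*Oscillatory instability under a resonant edge.*—We prove (d) by continuing the eigenvalue problem through the band, locating a root, and showing that the root lies in the upper half-plane. Let $\omega$ lie in a small fixed disc about $\omega_*=\nu-\mu\neq0$, and decrease $\omega_0$ if necessary.

**Step 1: a root exists.** On each tail choose $f$ analytic in $\omega$, with Cauchy data of size comparable to 1. Normalize $g$ to have boundary value 1, and continue it analytically from $\operatorname{Im}\omega>0$. Its outward derivative $m$ is bounded and satisfies $\operatorname{Im}m\le-c$.

For a small disc, the continued multiplier has modulus close to 1. By (9), the integral equations used in Lemma 3 are then contractions in the norm $\sup e^{-\gamma t/8}|\Psi|$. They define tail solutions that are analytic in $\omega$, have the Cauchy data stated in (17), and lie in $L^2$ when $\operatorname{Im}\omega>0$.

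By (16), the problem on $J$ with prescribed $\partial\Psi$ is uniquely solvable. Its boundary values are $\Lambda(\omega)\partial\Psi$, where $\Lambda$ is analytic and $O(\sqrt\varepsilon)$. Matching to the tails gives a $4\times4$ determinant.

As $\kappa\to\infty$, this determinant converges uniformly to $f_-(x_0)f_+(x_n)$, evaluated at energy $\mu+\omega$. The limit has an isolated zero at $\omega_*$. Hurwitz's theorem provides roots $\omega\to\omega_*$.

Normalize the corresponding solution by $|\partial\Psi|=1$. Since $\partial b=mb+O(\eta)=O(\sqrt\varepsilon)$, we have $|\partial a|\to1$. We also have $\operatorname{Im}(\bar f\,\partial f)=\operatorname{Im}\omega\,\|f\|^2$ on each tail. The imaginary part of (15) therefore reads

$$\operatorname{Im}\omega\,\Big(\sum_\pm|\alpha_\pm|^2\|f_\pm\|^2+o(1)\Big)=-\sum_\pm\operatorname{Im}m_\pm\,|b(x_\pm)|^2+O(\eta). \tag{19}$$

The bracket is bounded above and below by positive constants. It remains to show that $|b|_\partial\asymp\varepsilon$.

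**Step 2: the wall couples the two components.** On $I=[x_n-M/8,\,x_+]$, let $h_i$, for $i=1,3$, solve $h_i''=iWh_i$ with $h_i=0$ at the left end and $h_i'(x_+)=1$. Here $i$ is the real index. The functions $h_i$ are increasing and convex.

By (10), the Riccati equation for $h_i/h_i'$ gives $h_i/h_i'\le\sqrt2\,\varepsilon$ for $x\le x_n-R\varepsilon$. So $h_i$ decays leftward there at rate at least $\kappa/\sqrt2$, and $h_i'=O(\eta)$ at the left end. Everywhere on $I$, $h_i\le C\varepsilon+\max(x-x_n,0)$. In particular, $\|h_i\|_I\le C\varepsilon^{3/4}$.

Let $x_*=x_n-(R+2)\varepsilon$. For $x\ge x_*$, convexity gives

$$(\ln h_i')'\le3W\,(\sqrt2\,\varepsilon+x-x_*).$$

By (10), the right side has bounded integral. Hence $h_i'(x_*)\ge c$. It follows that $h_i\ge c\varepsilon$ on $[x_*+\varepsilon,x_*+2\varepsilon]$, where $W\ge\kappa^2/2$. With the upper bounds above, the Wronskian identity gives

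$$h_1(x_+)-h_3(x_+)=2\int_IWh_1h_3\,dx\asymp\varepsilon. \tag{20}$$

The interval $I$ avoids the cores, so (11) and (16) give $\|p\|_I+\|q\|_I\le C\varepsilon^{3/4}$. Multiply the two equations (5) by $h_3$ and $h_1$, respectively, and integrate over $I$. At $x_+$ we find

$$p=h_3p'+O(\varepsilon^{3/2}),\qquad q=h_1q'+O(\varepsilon^{3/2}).$$

Subtract, and use $b'=mb+O(\eta)$ and $h_i(x_+)=O(\sqrt\varepsilon)$:

$$(2+O(\sqrt\varepsilon))\,b=-(h_1-h_3)\,a'+O(\varepsilon^{3/2}).$$

The same relation holds at $x_-$ with outward derivatives. Since $|\partial a|\to1$, (20) gives $|b|_\partial\asymp\varepsilon$.

By (19), $\operatorname{Im}\omega$ is positive and comparable to $\varepsilon^2$. The matched solution therefore lies in $L^2$, and $\omega$ is an eigenvalue. This proves (d). ∎

*Experimental discussion.*—Spatially varying Kerr coefficients can be produced by nonuniform Feshbach resonance in condensates and by doping in optical media [3,12]. The lattice (2) has a long period and a contrast of order $e^{\kappa M}$, and we have not estimated $\kappa_0$. The theorem therefore establishes a mechanism, but does not supply laboratory parameters.

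The mechanism has a simple signature. Take a shallow cosine lattice with $\mu$ in the second gap. An alternating TBW whose edges stop just short of two maxima of $V$ is stable, by the proof of Corollary 1. If an edge lies just beyond a maximum, the same proof produces a surface state $\nu\approx\pi^2$. Then $2\mu-\nu\approx7\pi^2$ lies inside the third band, and the wave is unstable by part (d). A small displacement of one edge thus changes the stability of an arbitrarily long wave.

*Conclusion.*—We have proved that a sign-changing nonlinear lattice supports stable gap solitons and TBWs at every depth of a cosine lattice and at every chemical potential in its finite gaps, with a threshold independent of the number of peaks. This extends the one-dimensional numerical finding of Ref. [6] to shallow lattices, higher gaps and incommensurate periods. For a general periodic potential, stability is decided by the signs of the peaks and by the surface states at the two edges.

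The results concern spectral stability for the lattice (2). They do not cover the sinusoidal nonlinear lattice of Ref. [6], two dimensions, or nonlinear stability. Resonances that involve a band edge or two surface states also remain undecided.
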